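\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\bk}{\Bbbk}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Lotimes}{\otimes^{\mathrm L}}
\newcommand{\statement}[2]{\vspace{2mm}\noindent{\bf #1} {\sl #2}\par\vspace{2mm}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\cqfd}{\hfill$\square$\par\vspace{2mm}}

\title{A Thom isomorphism for Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\'elix and Thomas that provides
the shriek maps of string topology on a Gorenstein space. The Gorenstein
class extends to a Thom class, and multiplication by this class is the
required isomorphism. The proof takes place on cochains, over any field,
and needs neither free models nor spectral sequences. We also show that
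the finite type hypothesis in the original proof holds automatically.
\end{abstract}

String operations on a space $X$ are built from shriek maps for the
diagonals $X^r\to X^n$. On a closed oriented manifold these come from the
Thom class of a normal bundle. F\'elix and Thomas \cite{FT} found that
they still exist when $X$ is only a Gorenstein space, for instance the
classifying space of a compact connected Lie group. We show here that
their theorem is again a Thom isomorphism, and that it can be proved as
one.

Fix a field $\bk$ and write $C^*(X)$ for the algebra of normalized
singular cochains with coefficients in $\bk$. Following \cite{FHT1}, a path
connected based space $X$ is a {\it Gorenstein space of dimension $d$} if
$\Ext_{C^*(X)}(\bk,C^*(X))$ is one-dimensional and lies in degree $d$. The
result in question is Theorem C of \cite{FT}, proved there as Theorem 12
and its corollary.

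\statement{Theorem A (F\'elix--Thomas).}{Let $X$ be a 1-connected
Gorenstein space of dimension $d$. Let $\Delta:X^r\to X^n$ be a product of
diagonals $X\to X^{n_i}$, where $n_i\geq 1$ and $n_1+\cdots+n_r=n$, and
let $C^*(X^n)$ act on $C^*(X^r)$ through $\Delta$. Then
$$\Ext^*_{C^*(X^n)}(C^*(X^r),C^*(X^n))\cong H^{*-(n-r)d}(X^r)\,.$$}

In degree $(n-r)d$ this space is a line, and a generator is the shriek map
$\Delta^!$. The proof in \cite[Section 5]{FT} assumes that $H^*(X)$ has
finite type. We make the same assumption at first, and remove it at the
end.

Up to the order of the coordinates, $\Delta$ is the graph of a map
$X^r\to X^{n-r}$. We prove the following statement about arbitrary graphs.

\statement{Theorem B.}{Let $g:Y\to W$ be a based map between 1-connected
spaces with cohomology of finite type, and suppose that $W$ is Gorenstein
of dimension $m$. Let $C^*(Y\times W)$ act on $C^*(Y)$ through the graph
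$\gamma=(\mathrm{id},g):Y\to Y\times W$. Then
$$\Ext_{C^*(Y\times W)}(C^*(Y),C^*(Y\times W))$$
is a free $H^*(Y)$-module on one generator of degree $m$.}

\noindent Here $H^*(Y)$ acts by right multiplication on the second
argument, through the projection onto $Y$. The idea of the proof is
simple. The graph meets the fiber $\{*\}\times W$ in one point, so over
that fiber the Ext group is $\Ext_{C^*(W)}(\bk,C^*(W))$, a line. As $Y$ is
1-connected, a generator of this line extends to a class $u$ over all of
$Y$. The isomorphism is $b\mapsto u\cdot b$.

\vspace{2mm}
The original proof first constructs compatible free models of the
diagonal and of the projections. It then truncates the target and sets up
a spectral sequence, whose first term is found by comparing bar
constructions in a second spectral sequence. A $\lim^1$ argument removes
the truncation, and a separate argument passes from $r=1$ to general $r$.
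Wakatsuki \cite[Theorem 3.1]{W2} adapts this method to commutative
differential graded algebras with a retraction; his result is the closest
one to Theorem B that we know. Explicit rational representatives of
$\Delta^!$ are constructed in \cite{N,W1}, and the theory built on
Theorem A is developed further in \cite{KMN}.

Two ideas are taken from \cite{FT}: the use of a projection of which
$\Delta$ is a section, and the filtration by the degree in one factor. The
simplification is to apply them to the cochains themselves, and to write
down the isomorphism by means of a Thom class, as in the classical proofs
of the Thom and Leray--Hirsch theorems. There are then no models to
construct, no differentials to identify and no truncation to remove. All
values of $r$ are treated at once, and the module structure comes with the
proof.

\vspace{2mm}
Section 1 collects the standard facts that we use. Theorem B is proved in
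Section 2. In Section 3 we deduce Theorem A for spaces of finite type,
which is the case proved in \cite{FT}. Section 4, which is independent of
Sections 2 and 3, shows that every 1-connected Gorenstein space has finite
type.

\section{Modules and cochains}

\subsection{Conventions}

We write $V^\#$ for the graded dual of $V$, put $V_j=V^{-j}$, and follow
the Koszul sign rule. Algebras and modules are differential graded, and
modules are left modules unless otherwise stated. Augmentations are
denoted by $\varepsilon$. We use the following properties of semifree
modules over an algebra $\Lambda$ \cite[\S 6]{FHT2}.

\begin{enumerate}
\item[(SF1)] Every module $N$ has a semifree resolution
$P\stackrel{\simeq}{\to}N$, and $\Ext_\Lambda(N,-)=H(\Hom_\Lambda(P,-))$.
A semifree module $P$ is free as a graded module, and the functors
$\Hom_\Lambda(P,-)$ and $-\otimes_\Lambda P$ preserve quasi-isomorphisms.
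The same holds for right modules.
\item[(SF2)] If $\Lambda\to\Lambda'$ is a morphism of algebras and $P$ is
$\Lambda$-semifree, then $\Lambda'\otimes_\Lambda P$ is
$\Lambda'$-semifree, and
$\Hom_\Lambda(P,N')=\Hom_{\Lambda'}(\Lambda'\otimes_\Lambda P,N')$ for
every $\Lambda'$-module $N'$.
\item[(SF3)] Compatible quasi-isomorphisms of algebras and modules induce
isomorphisms on Ext.
\end{enumerate}

\subsection{Cochains on a product}

Let $X$ be a 1-connected based space. The singular simplices whose
1-skeleton goes to the base point form the Eilenberg subcomplex, which is
a deformation retract of the singular complex \cite[\S 8]{M}. This
construction is natural for based maps and preserves products. By (SF3) we
may, and do, replace every space by its Eilenberg subcomplex. Thus
$$C^0(X)=\bk\qquad\mbox{and}\qquad C^1(X)=0\,.$$

The Eilenberg--Zilber shuffle map $C_*(Y)\otimes C_*(W)\to C_*(Y\times W)$
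is a natural quasi-isomorphism of coalgebras \cite[\S 17]{EM}. When the
cohomologies have finite type, we therefore have natural
quasi-isomorphisms of algebras
\begin{equation}\label{EZ}
C^*(Y\times W)\stackrel{\simeq}{\longrightarrow}
\left(C_*(Y)\otimes C_*(W)\right)^\#
\stackrel{\simeq}{\longleftarrow}C^*(Y)\otimes C^*(W)\,.
\end{equation}

\subsection{Complete filtrations}

A complex $E$ filtered by subcomplexes $E=F^0E\supset F^1E\supset\cdots$
is {\it complete} if $E=\varprojlim E/F^pE$ in each degree. Put
$\mathrm{gr}^pE=F^pE/F^{p+1}E$. The next lemma is standard.

\statement{Lemma 1.}{{\rm (i)} If $E$ is complete and
$H^j(\mathrm{gr}^pE)=0$ for all $p$, then $H^j(E)=0$.

\noindent{\rm (ii)} A filtered chain map between complete complexes is a
quasi-isomorphism if it induces one on each $\mathrm{gr}^p$.}

\Proof Given a cocycle $z_0$ of degree $j$, choose successively
$e_p\in F^pE$ such that $z_{p+1}=z_p-de_p$ lies in $F^{p+1}E$. Then
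$z_0=d(\sum_p e_p)$. For (ii), apply (i) to the mapping cone. \cqfd

\section{The Thom isomorphism}

In this section $Y$, $W$ and $\gamma$ are as in Theorem B. Let
$\pi:Y\times W\to Y$ and $\pi':Y\times W\to W$ be the projections, and let
$i:W\to Y\times W$ be the inclusion of the fiber $\{*\}\times W$. Put
$$A=C^*(Y\times W)\,,\qquad B=C^*(Y)\,,$$
and fix an $A$-semifree resolution $\rho:P\to B$. The algebra $A$ acts on
$B$ through $\gamma^*$ and on $C^*(W)$ through $i^*$, while $B$ acts on
$A$ and on $P$ through $\pi^*$. Since $\pi\gamma=\mathrm{id}$, the map
$\rho$ is $B$-linear.

\subsection{Restriction to the fiber}

The following lemma is an easy case of the Eilenberg--Moore theorem. We
derive it from the K\"unneth formula.

\statement{Lemma 2.}{The cohomology of $D_0=\Hom_A(P,C^*(W))$ is
isomorphic to $\Ext_{C^*(W)}(\bk,C^*(W))$. It is therefore
one-dimensional and lies in degree $m$.}

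\Proof By (SF2) it is enough to prove that the $C^*(W)$-linear map
$$\eta:C^*(W)\otimes_AP\to\bk\,,\qquad
c\otimes x\mapsto\varepsilon(c)\,\varepsilon(\rho x)\,,$$
is a quasi-isomorphism. Let $\varepsilon:Q\to\bk$ be a semifree resolution
of the right $B$-module $\bk$, and consider the morphism of right
$A$-modules
$$\alpha:Q\otimes_BA\to C^*(W)\,,\qquad
q\otimes a\mapsto\varepsilon(q)\,i^*(a)\,.$$
The cross product $\kappa:B\otimes C^*(W)\to A$,
$b\otimes c\mapsto\pi^*b\cup\pi'^*c$, is a quasi-isomorphism of
$B$-modules, and $\alpha\circ(1\otimes\kappa)$ is the map
$\varepsilon\otimes 1:Q\otimes C^*(W)\to C^*(W)$. Hence $\alpha$ is a
quasi-isomorphism. In the commutative square
$$\xymatrix{
Q\otimes_BP=(Q\otimes_BA)\otimes_AP
\ar[rr]^-{\alpha\otimes 1}\ar[d]_{1\otimes\rho}
&& C^*(W)\otimes_AP\ar[d]^{\eta}\\
Q\otimes_BB=Q\ar[rr]^-{\varepsilon}&&\bk
}$$
the three arrows other than $\eta$ are quasi-isomorphisms by (SF1), and
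so $\eta$ is one too. \cqfd

\subsection{Proof of Theorem B}

Let $R=\Hom(C_*(Y),C^*(W))$ be the middle algebra in (\ref{EZ}). By
naturality, the quasi-isomorphism $A\to R$ sends $\pi^*b$ to $b\otimes 1$,
and its composite with evaluation at the vertex of $Y$ is $i^*$. The Ext
group of Theorem B is thus the cohomology of
$$D=\Hom_A(P,R)\,,$$
which is a right $B$-module under
$(f\cdot b)(x)=(-1)^{|b||x|}f(x)(b\otimes 1)$.

\vspace{2mm}\noindent{\bf Step 1.} (The filtration.)
The maps vanishing on $C_{<p}(Y)$ form a differential ideal $F^pR$ of $R$,
and this filtration is complete. We have
$\mathrm{gr}^pR=\Hom(C_p(Y),C^*(W))$, with the differential of $C^*(W)$.
On this quotient $A$ acts through $i^*$. Indeed, when a product $rr'$ with
$r'\in F^pR$ is evaluated on a $p$-simplex $y$, only the term $*\otimes y$
of the Alexander--Whitney diagonal contributes.

Put $F^pD=\Hom_A(P,F^pR)$. Since $P$ is free as a graded module, $D$ is
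complete and
$$\mathrm{gr}^pD=\Hom(C_p(Y),D_0)\,.$$
Let the cocycle $u_0$ represent a generator of $H^m(D_0)$. By Lemma 2,
\begin{equation}\label{gr}
H(\mathrm{gr}^pD)=[u_0]\otimes B^p\,,\quad
\mbox{concentrated in degree }m+p\,.
\end{equation}

\vspace{2mm}\noindent{\bf Step 2.} (The Thom class.)
Because $B^1=0$, formula (\ref{gr}) gives $H^{m+1}(\mathrm{gr}^pD)=0$ for
all $p\geq 1$. By Lemma 1(i), $H^{m+1}(F^1D)=0$. Therefore the cocycle
$u_0\in D_0=D/F^1D$ lifts to a cocycle $u\in D^m$.

\vspace{2mm}\noindent{\bf Step 3.} (The isomorphism.)
Consider the morphism of right $B$-modules of degree $m$,
$$B\to D\,,\qquad b\mapsto u\cdot b\,.$$
Filter $B$ by the subcomplexes $B^{\geq p}$; this filtration is complete.
Our map sends $B^{\geq p}$ into $F^pD$. By the same remark on the
Alexander--Whitney diagonal, the induced map $B^p\to\mathrm{gr}^pD$ is
$b\mapsto u_0\otimes b$, which is a quasi-isomorphism by (\ref{gr}).
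Lemma 1(ii) now shows that $B\to D$ is a quasi-isomorphism. Thus $H(D)$ is
free over $H^*(Y)$ on $[u]$. \cqfd

\section{Diagonals of a Gorenstein space}

\subsection{Products}

We need the familiar fact that a product of Gorenstein spaces is
Gorenstein, and we include its proof. The cap product makes a coalgebra
$S$ a right $S^\#$-module whose dual is the left module $S^\#$. So for a
morphism of algebras $\Lambda\to S^\#$ and a $\Lambda$-module $P$,
\begin{equation}\label{dual}
\Hom_\Lambda(P,S^\#)=(S\otimes_\Lambda P)^\#\,.
\end{equation}
Let $P_U$ be a $C^*(U)$-semifree resolution of $\bk$. By (\ref{dual}), a
space $U$ is Gorenstein of dimension $a$ exactly when the homology of
$$T_U=C_*(U)\otimes_{C^*(U)}P_U$$
is one-dimensional and lies in lower degree $a$. This reformulation can be
found in \cite{FH}.

\statement{Lemma 3.}{If $U$ and $V$ are 1-connected Gorenstein spaces of
dimensions $a$ and $b$, with cohomology of finite type, then $U\times V$
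is Gorenstein of dimension $a+b$.}

\Proof Put $\Lambda=C^*(U)\otimes C^*(V)$ and $S=C_*(U)\otimes C_*(V)$.
Then $P_U\otimes P_V$ is a $\Lambda$-semifree resolution of $\bk$. By
(\ref{EZ}), (SF3) and (\ref{dual}),
$$\Ext_{C^*(U\times V)}(\bk,C^*(U\times V))\cong\Ext_\Lambda(\bk,S^\#)
\cong H(T_U\otimes T_V)^\#\,,$$
and $H(T_U\otimes T_V)=H(T_U)\otimes H(T_V)$ is a line in lower degree
$a+b$. \cqfd

\subsection{Proof of Theorem A}

Suppose that $H^*(X)$ has finite type; by Proposition 1 below, this is no
restriction. Reorder the coordinates of $X^n$ so that the first
coordinates of the $r$ blocks $X^{n_i}$ come first. Then $\Delta$ is the
graph of a based map from $Y=X^r$ to $W=X^{n-r}$. By Lemma 3, $W$ is
Gorenstein of dimension $(n-r)d$. (If $n=r$, it is a point, which is
Gorenstein of dimension $0$.) Theorem B gives the result, and the
isomorphism is $b\mapsto\Delta^!\cdot b$ with $\Delta^!=[u]$. \cqfd

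\section{The finite type hypothesis}

When the homology vanishes in high degrees, the next result follows from
\cite[Theorem 1]{FH}. We have not found the general case in the
literature. The use of an evaluation map in the proof is inspired by the
Morita theory of Dwyer, Greenlees and Iyengar \cite{DGI}.

\statement{Proposition 1.}{The cohomology of a 1-connected Gorenstein
space $X$ has finite type.}

\Proof Put $\Lambda=C^*(X)$ and $M=C_*(X)$. The two cap products make $M$
a $\Lambda$-bimodule. We work in the derived category of
$\Lambda$-modules, and begin with three remarks.

\begin{enumerate}
\item[(a)] Since $\Lambda^0=\bk$, each $N^{\geq j}$ is a submodule of a
module $N$, and $\Lambda$ acts on $N^{\geq j}/N^{>j}$ through
$\varepsilon$. If $H(N)$ is a line in degree $j$, then $N$ is isomorphic
to $\bk$ placed in degree $j$. Indeed, let $L$ be a complement of the
coboundaries in $N^j$. A linear form on $L$ that is nonzero on its line of
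cocycles gives quasi-isomorphisms $N\leftarrow L\oplus N^{>j}\to\bk$.

\item[(b)] Since $\Lambda^1=0$, the bar construction on $\Lambda$ is
nonnegatively graded and reduces to $\bk$ in degree $0$. Hence
$\Ext^0_\Lambda(\bk,\bk)=\bk$.

\item[(c)] By (\ref{dual}), the homology of $M\Lotimes_\Lambda\bk$ is a
line in lower degree $d$, where $d$ is the dimension of $X$. Reversing the
vertices of each $q$-simplex, with the sign $(-1)^{q(q+1)/2}$, is an
isomorphism from the coalgebra $M$ to its opposite. So the homology of
$\bk\Lotimes_\Lambda M$ is also a line in lower degree $d$.
\end{enumerate}

The exact functors $M\Lotimes_\Lambda-$ and $\RHom_\Lambda(M,-)$ are
adjoint \cite[\S 6]{K}. Their counit is the evaluation map
$$e_N:M\Lotimes_\Lambda\RHom_\Lambda(M,N)\to N\,.$$
We claim that $e_N$ is an isomorphism whenever $N$ is concentrated in
finitely many degrees. If $N$ lies in a single degree, then
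$$\RHom_\Lambda(M,N)=\Hom(\bk\Lotimes_\Lambda M,N)\,.$$
By (a) and (c), the source of $e_\bk$ is therefore isomorphic to $\bk$.
The map $e_\bk$ is adjoint to the identity of a nonzero object, so it is
nonzero, and by (b) it is an isomorphism. As $\bk\Lotimes_\Lambda M$ has
finite-dimensional homology, the source of $e_N$ commutes with direct sums
of copies of $\bk$. This proves the claim for $N$ in a single degree. The
general case follows from the filtration in (a) and the five lemma.

Now take $N=\Lambda^\#=M^{\#\#}$. Then
$\RHom_\Lambda(M,N)=M^\#=\Lambda$, and $e_N$ is the canonical map
$M\to M^{\#\#}$. Every cocycle of $N$ lies in a submodule $N^{\geq -p}$,
which is concentrated in the degrees from $-p$ to $0$. By the claim and
the naturality of $e$, its class is in the image of $H(e_N)$. Thus
$H_j(X)\to H_j(X)^{\#\#}$ is surjective for every $j$, and this forces
$H_j(X)$ to be finite-dimensional. \cqfd

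\begin{thebibliography}{99}

\bibitem{DGI} W.~G. Dwyer, J.~P.~C. Greenlees and S. Iyengar,
{\it Duality in algebra and topology}, Adv. Math. 200 (2006), 357--402.

\bibitem{EM} S. Eilenberg and J.~C. Moore, {\it Homology and fibrations I.
Coalgebras, cotensor product and its derived functors}, Comment. Math.
Helv. 40 (1966), 199--236.

\bibitem{FH} Y. F\'elix and S. Halperin, {\it A note on Gorenstein
spaces}, arXiv:1812.09686.

\bibitem{FHT1} Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Gorenstein
spaces}, Adv. Math. 71 (1988), 92--112.

\bibitem{FHT2} Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Rational
Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FT} Y. F\'elix and J.-C. Thomas, {\it String topology on
Gorenstein spaces}, Math. Ann. 345 (2009), 417--452; arXiv:0806.2828.

\bibitem{K} B. Keller, {\it Deriving DG categories}, Ann. Sci. \'Ecole
Norm. Sup. 27 (1994), 63--102.

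\bibitem{KMN} K. Kuribayashi, L. Menichi and T. Naito, {\it Derived string
topology and the Eilenberg--Moore spectral sequence}, arXiv:1211.6833.

\bibitem{M} J.~P. May, {\it Simplicial Objects in Algebraic Topology},
Van Nostrand, 1967.

\bibitem{N} T. Naito, {\it String operations on rational Gorenstein
spaces}, arXiv:1301.1785.

\bibitem{W1} S. Wakatsuki, {\it Description and triviality of the loop
products and coproducts for rational Gorenstein spaces}, arXiv:1612.03563.

\bibitem{W2} S. Wakatsuki, {\it Coproducts in brane topology}, Algebr.
Geom. Topol. 19 (2019), 2961--2988; arXiv:1802.04973.

\end{thebibliography}

\end{document}
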